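\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\llt}{G_{\bnu}(X;q)}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SSYT}{SSYT}

\begin{document}

\title{A Short Proof of the Yamanouchi Expansion of\\
LLT Polynomials of Diameter at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013 Austin Roberts showed that a Lascoux-Leclerc-Thibon polynomial of
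diameter at most three expands into Schur functions as a sum over Yamanouchi
words. His proof passes through dual equivalence graphs and a computer
verification. We give a short direct proof whose only outside ingredient is
the bialternant formula. After multiplication by the Vandermonde determinant,
the tableaux that are not Yamanouchi cancel in classes, because the diameter
bound decouples the two sides of the last violation. By a separate argument,
we also reprove Roberts's local axiomatization of dual equivalence graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

LLT polynomials are $q$-analogues of products of skew Schur functions. They
were defined by Alain Lascoux, Bernard Leclerc, and Jean-Yves Thibon in
\citep{LLT} and rewritten as sums over tuples of tableaux in \citep{HHLRU}.
Austin Roberts proved in \cite[Thm.~4.3]{Roberts} that when the indexing tuple
has diameter at most three, the Schur coefficients count tableaux with
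Yamanouchi reading words. Our main purpose is to give a simple proof of this
result, which appears below as Theorem~\ref{main}.

The original proof has several stages. It starts from Sami Assaf's
classification of dual equivalence graphs, published in \citep{Assaf}, and
replaces her one nonlocal axiom by a local one. A computer then verifies the
local axiom for the graphs attached to LLT polynomials. Finally, an analysis
of the R-S-K correspondence locates one Yamanouchi word in each component.

Several neighboring cases have been treated by other methods. The rule for two
shapes is due to \citep{CL}, with a proof completed in \citep{vanL}. Crystals
are used for two-column Macdonald polynomials in \cite[Sec.~9]{HHL}, and dual
equivalence for two shapes in \citep{Assaf}. Rules of a different form are
given for three shapes in \citep{Blasiak} and for triangle-free tuples of rows
in \citep{Tom}. We know of no proof besides Roberts's that covers every tuple
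of diameter at most three.

Our model is John Stembridge's proof of the Littlewood-Richardson rule in
\citep{Stembridge}, which cancels alternants at an extreme violation of the
Yamanouchi condition using the free entries of \citep{BK}. Similar
cancellations appear in \citep{Gasharov} and \citep{RS}. The Bender-Knuth
involution does not preserve inversions, so in its place we use a symmetry of
generating functions in two letters, adapted from the proof of LLT symmetry in
\cite[Sec.~10]{HHL}. The new point is inequality~(\ref{gap}), which allows
this symmetry to be applied to just the part of a tableau that precedes the
violation. No graphs, insertion algorithms, or computer checks are needed, and
the symmetry of LLT polynomials is proved along the way.

Section~\ref{prelim} fixes notation, and Section~\ref{LLTs} contains the whole
proof of Theorem~\ref{main}. Section~\ref{structure} treats the other
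principal result of Roberts's paper, the local axiomatization
\cite[Thm.~3.17]{Roberts}, without assuming Assaf's classification. A reader
interested only in the Schur expansion may skip Sections~\ref{DEGs}
and~\ref{structure}.

\section{Preliminaries}\label{prelim}

\subsection{Tableaux}\label{Tableaux}

Diagrams are drawn in French notation, and the \emph{content} $c(x)$ of a cell
is its column index minus its row index. Let
$\bnu=(\nu^{(0)},\ldots,\nu^{(k-1)})$ be a tuple of skew shapes with $|\bnu|$
cells in all. A cell $x$ of $\nu^{(i)}$ has \emph{shifted content}
$\tc(x)=k\,c(x)+i$. The \emph{reading order} $\prec$ lists the cells by
increasing shifted content, moving northeast along each diagonal. The entries
of a filling, taken in this order, form its \emph{reading word}.

Let $\SSYT(\bnu)$ be the set of \emph{semistandard} fillings of $\bnu$, those
whose rows weakly increase eastward and whose columns strictly increase
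northward. Such a filling $T$ strictly increases along diagonals, so
\begin{equation}\label{diag}
x\prec y \text{ and } T(x)\geq T(y) \quad\Longrightarrow\quad \tc(x)<\tc(y).
\end{equation}
It is \emph{standard} if its entries are $1,\ldots,|\bnu|$, each used once.
The \emph{weight} $\wt(T)$ lists the multiplicities of $1,2,\ldots$ in $T$. An
\emph{inversion} is a pair of cells $(x,y)$ with
\[
0<\tc(y)-\tc(x)<k \quad\text{and}\quad T(x)>T(y),
\]
and $\inv(T)$ is the number of inversions.

A word is \emph{Yamanouchi} if, for every $r$, each of its suffixes contains
at least as many $r$'s as $(r+1)$'s. A filling is Yamanouchi if its reading
word is. To \emph{standardize} a word or filling, renumber its entries
$1,2,\ldots$ from smallest to largest, breaking ties in reading order. Let
$\mathbf{T}(\bnu,\lambda)$ be the set of standard fillings of $\bnu$ whose
reading word is the standardization of a Yamanouchi word of weight $\lambda$.

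Standardization preserves the set of pairs $x\prec y$ with $T(x)>T(y)$. This
set determines both $\inv(T)$ and whether $T$ is semistandard. Since a filling
is recovered from its weight and its standardization, standardization is an
$\inv$-preserving bijection from the Yamanouchi elements of $\SSYT(\bnu)$ of
weight $\lambda$ onto $\mathbf{T}(\bnu,\lambda)$.

\subsection{Symmetric Functions}

The \emph{LLT polynomial} of $\bnu$ is
\[
\llt=\sum_{T\in\SSYT(\bnu)}q^{\inv(T)}X^{\wt(T)}.
\]
Grouping the terms by standardization gives the expansion in fundamental
quasisymmetric functions that serves as the definition in \citep{Roberts}.

It is enough to work with variables $X_1,\ldots,X_\ell$, and hence with
entries at most $\ell$, for an arbitrary $\ell\geq|\bnu|$. Put
$\delta=(\ell-1,\ldots,1,0)$ and
$A(f)=\sum_{\pi\in S_\ell}\operatorname{sgn}(\pi)\,\pi(f)$. Then $A(f)=0$ if
$f$ is symmetric in some pair $X_r,X_{r+1}$, and $A(fg)=A(f)\,g$ if $g$ is
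symmetric in all the variables. The classical bialternant formula
\cite[Thm.~7.15.1]{Stanley} states that, for a partition $\lambda$ with at
most $\ell$ parts,
\begin{equation}\label{bialt}
A(X^{\delta+\lambda})=A(X^\delta)\,s_\lambda.
\end{equation}

\subsection{Dual Equivalence Graphs}\label{DEGs}

Here all tableaux are standard fillings of a single partition shape. A
\emph{corner} of a partition is a removable cell, and the word \emph{between},
applied to cells, refers to their contents. Tracing the boundary of a diagram
gives the following fact.
\begin{itemize}
\item[(I)] In order of content, the addable cells and the corners of a
partition alternate, starting and ending with an addable cell. In particular,
if $a\neq b$ are corners of $\lambda$, then $\lambda-\{a,b\}$ has a corner
between $a$ and $b$.
\end{itemize}

The \emph{signature} $\sigma$ of a permutation has $\sigma_i=+$ if $i$
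precedes $i+1$, and $\sigma_i=-$ otherwise. The involution $d_i$ looks at
which of $i-1,i,i+1$ occurs second. If it is $i$, then $d_i$ does nothing.
Otherwise $d_i$ exchanges the first and third of these letters. Both notions
apply to tableaux through their reading words. The \emph{standard graph}
$\mg_\lambda$ has vertex set $\SYT(\lambda)$, signature $\sigma$, and an edge
of color $i$ for each nontrivial orbit of $d_i$. We use two classical facts
from \citep{Knuth} and \cite[Sec.~2]{Haiman}.
\begin{itemize}
\item[(H1)] Each $\mg_\lambda$ is connected.
\item[(H2)] Schensted insertion maps each orbit of permutations under the
$d_i$ bijectively onto some $\SYT(\lambda)$, preserving $\sigma$ and commuting
with the $d_i$.
\end{itemize}

A \emph{signed colored graph} has a finite vertex set, a set of $i$-edges for
each $m<i<n$, and a signature $\sigma(v)\in\{+,-\}^{N-1}$ at each vertex,
where $m\geq1$ and $N\geq n$. A vertex \emph{admits an $i$-neighbor} if
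$\sigma_{i-1}\neq\sigma_i$ there.

\begin{dfn}
A \emph{dual equivalence graph} is a signed colored graph obeying the
following axioms.
\begin{enumerate}\itemsep0pt
\item The $i$-edges form a perfect matching of the vertices that admit an
$i$-neighbor.
\item An $i$-edge reverses $\sigma_{i-1}$ and $\sigma_i$, and preserves
$\sigma_h$ for $h<i-2$ and $h>i+1$.
\item Some end of each $i$-edge admits an $(i-1)$-neighbor, and some end
admits an $(i+1)$-neighbor, whenever the signs involved are defined.
\item Each component for at most three consecutive colors is isomorphic, as an
edge colored graph, to a component for the same colors in some $\mg_\lambda$.
\item For $|i-j|>2$, a path with colors $i,j$ has the same initial and final
vertices as some path with colors $j,i$.
\item Within each component for the colors at most $i$, any two vertices are
joined by a path with at most one $i$-edge.
\end{enumerate}
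\emph{Axiom $4^+$} is Axiom 4 with four colors in place of three.
\end{dfn}

The involutions for $j$ consecutive colors see only the subword on $j+2$
consecutive letters, and that subword of a permutation can be arbitrary. So by
(H2), the components that Axioms 4 and $4^+$ allow for $j$ colors are exactly
the $\mg_\lambda$ with $\lambda\vdash j+2$, up to a shift of the colors.

\section{LLT Polynomials}\label{LLTs}

In this section we state the main theorem, establish a symmetry that holds for
every $\bnu$, and then use the diameter to cancel the unwanted terms.

\subsection{The Schur Expansion}

\begin{dfn}
The \emph{diameter} $\diam(\bnu)$ of a $k$-tuple $\bnu$ is the largest number
of distinct shifted contents of its cells that lie in one interval $[j,j+k]$.
\end{dfn}

\begin{thm}[{\cite[Thm.~4.3]{Roberts}}]\label{main}
If $\bnu$ is a tuple of skew shapes with $\diam(\bnu)\leq3$, then
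\[
\llt=\sum_{\substack{T\in\SSYT(\bnu)\\ T\textup{ Yamanouchi}}}
q^{\inv(T)}s_{\wt(T)}
=\sum_{\lambda\vdash|\bnu|}\ \sum_{T\in\mathbf{T}(\bnu,\lambda)}
q^{\inv(T)}s_\lambda.
\]
\end{thm}

The second equality is the bijection of Section~\ref{Tableaux}. We prove the
first after two lemmas.

\subsection{Symmetry in Two Letters}

\begin{lem}\label{two letters}
Let $(Z,\prec)$ be a finite totally ordered set with a weight
$t(x,y)\in\mathbb{Z}[q]$ for each pair $x\prec y$. Suppose that
$t(x,z)=t(z,y)=q$ whenever $x\prec z\prec y$ and $t(x,y)\neq1$. Then
\[
\Phi_{Z,t}(u,v)=\sum_{Z=L\sqcup H}u^{|L|}v^{|H|}
\prod_{\substack{x\in H,\ y\in L\\ x\prec y}}t(x,y)
\]
is symmetric in $u$ and $v$.
\end{lem}

\begin{proof}
Induct on the number of pairs with $t\neq1$. If there are none, then
$\Phi_{Z,t}=(u+v)^{|Z|}$. Otherwise choose such a pair $a\prec b$ for which
the number $j$ of elements between $a$ and $b$ is largest. Let $t'$ agree with
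$t$ except that $t'(a,b)=1$. By the choice of the pair, $t'$ satisfies the
hypothesis. So does the restriction of $t$ to $Z-\{a,b\}$.

Passing from $t$ to $t'$ changes only the terms with $a\in H$ and $b\in L$. In
such a term, each $z$ between $a$ and $b$ supplies exactly one of the factors
$t(a,z)$ and $t(z,b)$, and both equal $q$. The factors $t(x,b)$ with
$x\prec a$ and $t(a,y)$ with $b\prec y$ equal $1$. Hence
\[
\Phi_{Z,t}=\Phi_{Z,t'}+\bigl(t(a,b)-1\bigr)\,q^{j}\,uv\,\Phi_{Z-\{a,b\},t},
\]
and the right side is symmetric by induction.
\end{proof}

Fix $T\in\SSYT(\bnu)$ and $1\leq r<\ell$. Call a cell \emph{active} if its
entry is $r$ or $r+1$. Two active cells in one column of some $\nu^{(i)}$ form
a \emph{domino}. Its top holds $r+1$, its bottom holds $r$, and the shifted
content of the bottom exceeds that of the top by $k$. The remaining active
cells are \emph{free}. They have the following property.
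\begin{itemize}
\item[(F)] If $x$ is free and $y$ is another active cell with
$\tc(y)-\tc(x)\in\{0,\pm k\}$, then $y$ is the east or west neighbor of $x$.
In particular, $\tc(y)\neq\tc(x)$.
\end{itemize}
Indeed, $x$ and $y$ lie in the same skew shape and their contents differ by at
most one, so one of them is weakly northeast of the other. The rectangle they
span then lies in that shape and consists of active cells. Since $x$ is free,
the rectangle has only one row.

For a set $Z$ of free cells, let $\mc(T,r,Z)$ be the set of semistandard
fillings obtained from $T$ by refilling $Z$ with the letters $r$ and $r+1$.
All of these have the same dominoes and the same free cells as $T$.

\begin{lem}\label{refill}
Let $Z$ be an initial segment of the free cells in reading order. Suppose that
$\tc(y)-\tc(x)>k$ whenever $x\in Z$ and $y\notin Z$ is a free cell with
$T(y)=r$. Then
\[
\sum_{U\in\mc(T,r,Z)}q^{\inv(U)}\prod_{x\in Z}X_{U(x)}
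\]
is symmetric in $X_r$ and $X_{r+1}$.
\end{lem}

\begin{proof}
Let $U$ be any refilling of $Z$ with $r$ and $r+1$. We check that the cells
outside $Z$ put no constraint on $U$, and that the number of inversions
involving them is constant.

\emph{Inactive cells.} An inactive entry compares in the same way with $r$ as
with $r+1$.

\emph{Dominoes.} Let $z\in Z$. By (F), no domino meets the diagonal of $z$. So
a domino cell directly west of $z$ is a bottom and holds $r$, and one directly
east of $z$ is a top and holds $r+1$. Neither restricts $U(z)$. Now take any
domino, with top $a$ and bottom $b$. If $U(z)=r$, the only possible inversion
between $z$ and the domino is $(a,z)$. If $U(z)=r+1$, it is $(z,b)$. In either
case it occurs exactly when $\tc(a)<\tc(z)<\tc(b)$.

\emph{Free cells outside $Z$.} Such a cell $y$ follows every $x\in Z$. An
inversion or a row violation between them would require $T(y)=r$ and
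$\tc(y)-\tc(x)\leq k$, which is excluded.

There remain the pairs $x\prec y$ in $Z$ with $U(x)=r+1$ and $U(y)=r$. By (F),
the difference $\tc(y)-\tc(x)$ is positive. The pair is an inversion if this
difference is less than $k$, violates a row condition if it equals $k$, and
has no effect if it exceeds $k$. Set $t(x,y)$ equal to $q$, $0$, and $1$ in
these three cases. Our sum is then a power of $q$ times
$\Phi_{Z,t}(X_r,X_{r+1})$. Lemma~\ref{two letters} applies because the shifted
contents in $Z$ are distinct.
\end{proof}

\subsection{Cancellation}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
First apply Lemma~\ref{refill} with $Z$ the set of all free cells. For fixed
$r$, the resulting classes $\mc(T,r,Z)$ partition $\SSYT(\bnu)$, and the
dominoes contribute a power of $X_rX_{r+1}$. Thus $\llt$ is symmetric in every
pair $X_r,X_{r+1}$, and therefore
\begin{equation}\label{alternants}
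A(X^\delta)\,\llt=\sum_{T\in\SSYT(\bnu)}q^{\inv(T)}A(X^{\delta+\wt(T)}).
\end{equation}
By (\ref{bialt}), it suffices to show that the fillings that are not
Yamanouchi contribute zero.

Let $T$ be such a filling, and let $p$ be the last cell such that the suffix
of the reading word starting at $p$ is not Yamanouchi. Then $T(p)=r+1$ for
some $r\geq1$, and the entries after $p$ form a Yamanouchi word with equally
many $r$'s and $(r+1)$'s. Define free cells using this $r$. We claim that if
$x$ is free or $T(x)=r+1$, then
\begin{equation}\label{gap}
x\prec p\prec y \text{ and } T(y)=r \quad\Longrightarrow\quad
\tc(y)-\tc(x)>k.
\end{equation}
The word after $y$ is Yamanouchi, so the suffix starting at $y$ has more $r$'s
than $(r+1)$'s. Hence some cell $z$ with $p\prec z\prec y$ holds $r+1$. By
(\ref{diag}), and by (F) if $x$ is free,
\[
\tc(x)<\tc(p)<\tc(z)<\tc(y).
\]
These are four distinct shifted contents, so $\diam(\bnu)\leq3$ gives
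(\ref{gap}).

Let $Z$ be the set of free cells before $p$. Each $U\in\mc(T,r,Z)$ agrees with
$T$ from $p$ onward and has the same free cells, so it yields the same $p$,
$r$, and $Z$. These classes therefore partition the fillings that are not
Yamanouchi.

By (\ref{gap}), a domino whose top precedes $p$ lies entirely before $p$. So
the active cells outside $Z$ are some whole dominoes before $p$, the cell $p$,
and the active cells after $p$. Among these, $r+1$ occurs exactly once more
than $r$. Since $\delta_r=\delta_{r+1}+1$, the first factor on the right side
of
\[
\sum_{U\in\mc(T,r,Z)}q^{\inv(U)}X^{\delta+\wt(U)}
=\Bigl(X^\delta\prod_{x\notin Z}X_{T(x)}\Bigr)
\Bigl(\sum_{U\in\mc(T,r,Z)}q^{\inv(U)}\prod_{x\in Z}X_{U(x)}\Bigr)
\]
is symmetric in $X_r$ and $X_{r+1}$. So is the second, by Lemma~\ref{refill},
whose hypothesis is supplied by (\ref{gap}). Applying $A$ shows that each
class contributes zero to (\ref{alternants}).
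\end{proof}

\begin{example}\label{example}
Let $\bnu=((1),(1),(1))$. The reading words $112$, $122$, $212$, $222$ form one
class, with $p$ the last cell. The sum in Lemma~\ref{refill} is
$X_1^2+(1+q)X_1X_2+X_2^2$, and the class cancels. For four single cells the
diameter is four and (\ref{gap}) fails. The class $\{1221,2221\}$ has
inversion numbers $2$ and $3$, and it leaves the term $(q^2-q^3)s_{(2,2)}$.
\end{example}

\begin{remark}
Substituting Theorem~\ref{main} into the LLT expansion of modified Macdonald
polynomials from \citep{HHL} gives \cite[Cor.~4.4]{Roberts}, exactly as in
that paper. This is the Yamanouchi expansion of
$\widetilde H_{\mu/\rho}(X;q,t)$ for shapes containing neither $(4)$ nor
$(3,3)$.
\end{remark}

\section{Local Axioms for Dual Equivalence Graphs}\label{structure}

This section is independent of Section~\ref{LLTs}. Its goal is the following
result.

\begin{thm}[{\cite[Thm.~3.17]{Roberts}}]\label{local}
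The dual equivalence graphs are exactly the signed colored graphs obeying
Axioms 1, 2, 3, $4^+$, and 5.
\end{thm}

We prove it together with Assaf's classification \cite[Thm.~3.7]{Assaf}. The
plan of extending smaller components by one cell and gluing the extensions is
Assaf's, and the reduction to Step~5 below is Roberts's. Step~5 itself uses an
explicit configuration of six cells in place of his argument by upward
restriction and jeu de taquin. The gluing is shortened by the next lemma,
which is a form of David Vogan's generalized $\tau$-invariant \citep{Vogan}.

\begin{lem}\label{rigid}
Let $T$ and $U$ be tableaux of size $n$. If $\sigma(gT)=\sigma(gU)$ for every
product $g$ of $d_2,\ldots,d_{n-2}$, including the empty product, then $T=U$.
\end{lem}

\begin{proof}
By induction, $T$ and $U$ agree on the entries below $n$, which fill some shape
$\lambda$. If they hold $n$ in different cells, then by (I) some corner of
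$\lambda$ lies between those cells. By (H1), some $g$ moves $n-1$ to that
corner. Then $gT$ and $gU$ differ in $\sigma_{n-1}$.
\end{proof}

\begin{prop}\label{classify}
Let $\mg$ be a connected signed colored graph with $m=1$ and $N=n$ that obeys
Axioms 1--5 and at least one of Axioms $4^+$ and 6. Then $\mg\cong\mg_\mu$,
signatures included, for some $\mu\vdash n$.
\end{prop}

\begin{proof}
Write $d_iv$ for the $i$-neighbor of $v$, or for $v$ itself if it has none. By
Axioms 1, 2, and 5, $d_i$ and $d_j$ commute when $|i-j|>2$.

The \emph{$s$-window} of a vertex is its component for the top $s-2$ colors,
equipped with the last $s-1$ signs. Let $s\leq5$, or $s\leq6$ if Axiom $4^+$
holds. Then each $s$-window is isomorphic to a standard graph of size $s$ as
an edge colored graph. By Axiom 1, the isomorphism preserves or negates the
whole signature at each vertex, and by Axiom 2 it makes the same choice at
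adjacent vertices. Transposing tableaux preserves edges and negates
signatures, so we may assume that it preserves signatures.

This settles $n\leq5$. Let $n\geq6$, write $d=d_{n-1}$, and call the components
for the colors below $n-1$ \emph{blocks}. By induction, each block with
$\sigma_{n-1}$ omitted may be identified with some $\mg_\lambda$, where
$\lambda\vdash n-1$.

\medskip\noindent
\emph{Step 1: placing the entry $n$.}
On a block, $\sigma_{n-1}$ depends only on the corner holding $n-1$, by (H1)
and Axiom 2. Suppose a corner $a$ with sign $-$ has smaller content than a
corner $b$ with sign $+$. Choose $v$ with $n-1$ in $b$, $n-2$ in $a$, and $n-3$
between them. Then $(\sigma_{n-2},\sigma_{n-1})$ is $(+,+)$ at $v$ and $(-,-)$
at $d_{n-2}v$, contrary to Axiom 3. So by (I), some addable cell follows all
the $+$ corners and precedes all the $-$ corners. Put $n$ there. This defines
a map $\phi$ from $\mg$ to tableaux of size $n$ that preserves $\sigma$ and
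commutes with $d_2,\ldots,d_{n-2}$. It maps each block bijectively onto the
tableaux of one shape with $n$ in one corner.

\medskip\noindent
\emph{Step 2: for $s$ as above, there is an isomorphism between the
$s$-windows of $v$ and $\phi(v)$ that sends $v$ to $\phi(v)$.}
Both windows are standard graphs, the second by (H2). By Step 1, the tableaux
of size $s$ corresponding to $v$ and $\phi(v)$ satisfy the hypothesis of
Lemma~\ref{rigid}, so they are equal.

\medskip\noindent
\emph{Step 3: $\phi$ commutes with $d$.}
Since $\phi$ preserves $\sigma$, we may assume $dv\neq v$. Put $T=\phi(v)$ and
$U=\phi(dv)$. A product $g$ of $d_2,\ldots,d_{n-4}$ commutes with $d$ and
$\phi$, so replacing $v$ by $gv$ replaces $T$, $dT$, $U$ by $gT$, $gdT$, $gU$.
By Axiom 2, $gT$ and $gU$ share their first $n-4$ signs. Lemma~\ref{rigid}
shows that $T$, $dT$, and $U$ agree on the entries up to $n-3$, which fill
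some shape $\rho$. By (H1), we may use $g$ to \emph{rearrange} these entries
into any tableau of shape $\rho$. This moves no larger entry and keeps $v$ and
$dv$ in their blocks. Also, by Steps 1 and 2,
\begin{equation}\label{signs}
hU \text{ and } hdT \text{ share their last four signs, for }
h=1 \text{ and } h=d_{n-3}.
\end{equation}

The tableaux $U$ and $dT$ hold $n-2$ in the same cell $b$. Otherwise we could
rearrange to put $n-3$ between the two cells, and $\sigma_{n-3}$ would violate
(\ref{signs}). They also hold $n-1$ in the same cell. Otherwise some corner
$e$ of $\rho\cup\{b\}$ lies between the two cells. If $e=b$, then
$\sigma_{n-2}$ violates (\ref{signs}) with $h=1$. If $e\neq b$, rearrange to
put $n-3$ in $e$ and $n-4$ between $e$ and $b$. Then $h=d_{n-3}$ moves $n-2$
to $e$ in both tableaux, and again $\sigma_{n-2}$ violates (\ref{signs}).

Thus $U$ agrees with $dT$ on the entries below $n$. Exchanging $v$ and $dv$
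shows the same for $T$ and $dU$. There are now two cases.
\begin{itemize}
\item[(a)] $T$ and $U$ hold $n-2$ in the same cell. Then $d$ exchanges $n-1$
and $n$ in both. The cell of $n$ in $U$ holds $n-1$ in $dU$, hence $n-1$ in
$T$, and hence $n$ in $dT$. So $U=dT$.
\item[(b)] Otherwise $d$ exchanges $n-2$ and $n-1$ in $T$. Their cells are
both addable to $\rho$, so we may rearrange to put $n-3$ between them. Then
$dT=d_{n-2}T$, and Step 2 gives $dv=d_{n-2}v$. So $U=dT$, and $v$ and $dv$ lie
in the same block.
\end{itemize}

Since $\mg$ is connected, $\phi$ now maps $\mg$ onto a single $\mg_\mu$. Say
that a block lies \emph{over} the corner of $\mu$ that holds $n$, and call two
distinct blocks \emph{adjacent} if an edge joins them. Such an edge falls
under case (a), so adjacent blocks lie over different corners. It therefore
suffices to show that any two blocks are adjacent, for then $\phi$ is
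bijective. Under Axiom 6 this is immediate, so assume Axiom $4^+$.

\medskip\noindent
\emph{Step 4: a block $B$ over $a$ is adjacent to at most one block over a
given corner $b$.}
The edges in question start at the $v\in B$ for which $\phi(v)$ has $n-1$ in
$b$ and $n-2$ in a corner $e$ of $\mu-\{a,b\}$ between $a$ and $b$. Vertices
with the same $e$ are rearrangements of one another, so $d$ sends them into
one block. Given two choices $e\neq e'$, take $v$ with $n-2$ in $e$, $n-3$ in
$e'$, and $n-4$ between them. Then $d_{n-3}v$ has $n-2$ in $e'$. Since $e$ and
$e'$ both lie between $a$ and $b$, the moves $d$ and $d_{n-3}$ commute at
$\phi(v)$. By Step 2 they commute at $v$, so $dd_{n-3}v$ lies in the block of
$dv$.

\medskip\noindent
\emph{Step 5: distinct blocks $B'$ and $B''$ adjacent to $B$ are adjacent to
each other.}
By Step 4, the three blocks lie over distinct corners. Name these
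$a_1,a_2,a_3$ in order of content, and remove them from $\mu$. By (I), what
remains has a corner $e_1$ between $a_1$ and $a_2$ and a corner $e_2$ between
$a_2$ and $a_3$. Removing these exposes a corner $f$ between $e_1$ and $e_2$.
Subtract $n-6$ from all entries and colors, for ease of reading. There is a
tableau of shape $\mu$ with $6$ in $a_2$ in which the cells
$a_1,e_1,f,e_2,a_3$ read $53124$. Its $6$-window contains the path
\[
54123\overset{d_3}{\longleftrightarrow}53124
\overset{d_2}{\longleftrightarrow}52134
\overset{d_4}{\longleftrightarrow}42135
\overset{d_3}{\longleftrightarrow}32145.
\]
At the left end $d_5$ moves $6$ to $a_1$, and at the right end it moves $6$ to
$a_3$. So the largest entry visits all three corners in this window.

In particular, the window contains $\phi(v)$ for some $v\in B$. The $6$-window
of $v$ then meets $B$ and a block over each of the other two corners. Being a
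standard graph, it obeys Axiom 6, as we check below. So these three blocks are
pairwise adjacent, and by Step 4 they are $B$, $B'$, and $B''$. Since $\mg$ is
connected, it follows that any two blocks are adjacent.

\medskip
It remains to recall why standard graphs obey Axiom 6. A component for the
colors at most $i$ is a copy of some $\mg_\lambda$ with $\lambda\vdash i+1$.
By (H1), the tableaux with $i+1$ in a given corner are connected by colors
below $i$. For corners $a\neq b$, (I) gives a tableau with $i+1$ in $a$, $i$
in $b$, and $i-1$ between them, and its $i$-edge moves $i+1$ to $b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{local}}]
Suppose a graph obeys either list of axioms. Discard the signs $\sigma_h$ with
$h<m$ or $h\geq n$, and lower all indices by $m-1$. Axioms 1, 2, 3, and 5
persist. Axioms 4, $4^+$, and 6 concern only edges, and their truth is
unchanged, by the last paragraph of Section~\ref{DEGs}. By
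Proposition~\ref{classify}, every component is now a standard graph. Standard
graphs obey Axioms 4 and $4^+$ by definition, and Axiom 6 as just shown. So
the original graph obeys both lists.
\end{proof}

\section{Conclusion}

We close with two questions suggested by the proof of Theorem~\ref{main}.

Can the cancellation be carried to larger diameters? The hypothesis on $\bnu$
enters only through (\ref{gap}). When that inequality fails, the classes leave
signed terms, as in Example~\ref{example}. One could try to regroup these
terms so as to recover the rule of \citep{Blasiak} for three shapes.

Is there an equally short proof by an explicit involution?
Lemma~\ref{two letters} is proved by a recursion with signs, so it shows that
each class cancels without pairing its members. A direct pairing might extend
the crystal operators of \cite[Sec.~9]{HHL} to all tuples of diameter at most
three.

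\end{document}
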